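\documentclass[11pt]{amsart}
\usepackage{amsthm,amsmath,amssymb,amsfonts}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\up}{\mathrm{up}}
\newcommand{\dn}{\mathrm{dn}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\al}{\alpha}
\newcommand{\la}{\lambda}
\newcommand{\La}{\Lambda}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\A}{\mathcal{A}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\Pd}{\mathcal{D}}
\newcommand{\Pu}{\mathcal{U}}
\newcommand{\Ta}{\mathcal{T}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}

\begin{document}

\title[A short proof of the $K$-Chevalley rules]{A Short Proof of the Equivariant $K$-Chevalley Rules for Kac-Moody Flag Manifolds}
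\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A short proof is given of the formulas of Lenart and Shimozono that multiply a Schubert class by a dominant or antidominant line bundle in the torus-equivariant $K$-theory of a Kac-Moody flag manifold. The formulas are sums over Lakshmibai-Seshadri paths, but the proof uses no crystal operators. The paths are cut into steps of equal duration, and a Demazure operator with a rational parameter is moved across one step at a time. Both formulas come from a single identity. The same method proves the alcove model formulas directly, for every $\la$-chain in the sense of Lenart and Postnikov.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Chevalley formulas}
A $K$-Chevalley formula expands the product of a line bundle class $[L^\la]$ and a Schubert class in the Schubert basis of the equivariant $K$-theory of a flag manifold. For finite root systems and dominant $\la$, Pittie and Ram \cite{PR} wrote this expansion as a sum over Lakshmibai-Seshadri (LS) paths, and Griffeth and Ram \cite{GR} treated antidominant weights. Littelmann and Seshadri \cite{LiS} obtained the Pittie-Ram formula from standard monomial theory. Lenart and Postnikov \cite{LP} found a formula for all weights in terms of their alcove model, and Ram \cite{R} proved a related formula in the affine Hecke algebra.

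Lenart and Shimozono \cite{LS} established cancellation-free formulas for Kac-Moody flag manifolds. Their main result \cite[Theorem 3.2 and Corollary 3.4]{LS} consists of two LS path formulas, one for dominant and one for antidominant weights. They also pointed out that the arguments in \cite{PR,GR} are incomplete when the stabilizer $W_\la$ is nontrivial. In that case the directions of a path must be lifted from $W/W_\la$ to $W$ by a procedure of Deodhar, and one must control how the lifts change under the crystal operators.

The proof in \cite{LS} starts from Littelmann's crystal structure on LS paths \cite{Li1,Li2}. Through nine lemmas it sorts the behavior of the lifts along a crystal string into eight cases, each of which is then compared with a recurrence. The antidominant formula requires a second such classification, whose proof is omitted there as analogous. We know of no other proof in this generality. The later work \cite{NOS} on semi-infinite flag manifolds also relies on crystal strings, together with standard monomial theory.

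We reprove both formulas, for every dominant $\la$, as Theorem \ref{T:main} and Corollary \ref{C:main}.

\subsection{Approach to the proof}
The place where a crystal operator changes a path depends on the whole path, and so does the lift. We avoid comparing the two by never changing a path. Instead we cut all paths into $d$ steps of equal duration, and form the generating function of the last $d-k$ steps. The full generating function should satisfy the recursion given by the Demazure operators. It turns out that each truncated one satisfies the same recursion, with the Demazure operator replaced by
\[
T_i(x)=(1-e^{\al_i})^{-1}(s_i-e^{x\al_i})
\]
for a suitable $x\in(0,1]$. This stronger statement is proved by descending induction on $k$, and the inductive step involves only one turn of a path and one lift. It uses three rank one identities and two short consequences of the lifting property of the Bruhat order. Nothing about LS paths is needed beyond their definition.

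The outcome is the Pittie-Ram identity for Kac-Moody root systems (Proposition \ref{P:PR}). A few lines show that it is equivalent to each of the two formulas. In particular the two formulas imply each other, a point left open in \cite[Remark 3.5]{LS}.

Several ingredients have appeared before. For integral $x$, the operator $T_i(x)$ and its quadratic relation are, up to a sign convention for weights, the case $y=0$ of the twisted Demazure-Lusztig operators of Koncki and Weber \cite{KW}. For finite root systems they use such operators to rederive the wall-crossing formula of Su, Zhao and Zhong \cite{SZZ}, and wall-crossing is connected with Chevalley formulas in \cite{MNS}. Factoring multiplication by a line bundle into elementary steps is the method of \cite{LP}. The encoding of an LS path by $d$ extremal weights is familiar from \cite{Kas2}, and the automorphism in Lemma \ref{L:D} is taken from \cite{GR}. Lemmas \ref{L:lift} and \ref{L:b} are variants of facts about lifts in \cite{D,LS} and about chains in \cite{Li1,Li2}; both are proved here. What we believe to be new is the recursion \eqref{E:claim} for truncated LS paths, which takes the place of the crystal structure.

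\subsection{Further consequences and examples}
In \cite{LS} the LS path formulas are converted into alcove model formulas for the lexicographic $\la$-chain, by bijections that depend on the shellability of the Bruhat order. It is conjectured there that any $\la$-chain may be used. Section \ref{S:alcove} proves this directly, with $\la$-chains defined as in \cite{LP1}. That section is not needed for the main theorem. Section \ref{S:ex} contains a worked example, and shows that the negative roots in the definition of a $\la$-chain cannot be left out.

\section{Equivariant $K$-theory and the nilHecke ring}

\subsection{The nilHecke ring}
Fix a symmetrizable Kac-Moody algebra with weight lattice $\La$, Weyl group $W$, and linearly independent families of simple roots $\al_i$ and simple coroots $\al_i^\vee$, for $i\in I$. All roots in this paper are real. Let $R(T)=\Z[\La]$, let $\La_\Q=\Q\otimes\La$, and let $\FF$ be the fraction field of $\Z[\La_\Q]$. We compute in the twisted group ring
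\[
\A=\bigoplus_{w\in W}\FF\, w,\qquad w\,e^\mu=e^{w\mu}\,w .
\]
Put
\[
T_i=(1-e^{\al_i})^{-1}(s_i-1),\qquad D_i=1+T_i .
\]
The $T_i$ obey the braid relations and $T_i^2=-T_i$ \cite{KK,LSS}. Thus $T_iD_i=D_iT_i=0$ and $D_i^2=D_i$, and the product $T_w$ of the $T_i$ along a reduced word depends only on $w$. The \emph{nilHecke ring} is the subring $\bigoplus_w R(T)\,T_w$ of $\A$. Using the Bruhat order, define
\begin{equation}\label{E:Dw}
D_w=\sum_{v\le w}T_v .
\end{equation}

\begin{lem}\label{L:D}
If $s_iw>w$, then $D_{s_iw}=D_iD_w$. Moreover, $\A$ has a ring automorphism $\vartheta$ with $\vartheta(e^\mu)=e^{-\mu}$ and $\vartheta(D_w)=(-1)^{\ell(w)}T_w$.
\end{lem}

\begin{proof}
The product $D_iT_v$ equals $T_v+T_{s_iv}$ if $s_iv>v$, and $0$ otherwise. By the lifting property (see Section \ref{S:bruhat}), the pairs $\{v,s_iv\}$ with $v\le w$ and $s_iv>v$ partition the interval $[\id,s_iw]$. This proves the first assertion.

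Choose $\rho\in\La_\Q$ with $\ip{\al_i^\vee}{\rho}=1$ for all $i$. Let $a\mapsto\bar a$ be the automorphism of $\A$ that fixes $W$ and inverts every $e^\mu$, and set $\vartheta(a)=e^{-\rho}\,\bar a\,e^{\rho}$. Since $\bar D_i=(1-e^{\al_i})^{-1}(1-e^{\al_i}s_i)$ and $e^{-\rho}s_ie^\rho=e^{-\al_i}s_i$, we get $\vartheta(D_i)=-T_i$. Now multiply along a reduced word.
\end{proof}

\subsection{Localization and Chevalley coefficients}
Let $X$ be Kashiwara's thick flag manifold \cite{Kas}. Write $[\OO_w]\in K^T(X)$ for the class of the structure sheaf of the Schubert variety of codimension $\ell(w)$, and $L^\mu$ for the line bundle of weight $\mu\in\La$. We use the standard description of $K^T(X)$ \cite{KK,KS,LSS}, with signs as in \cite{LS}. One has $K^T(X)=\prod_w R(T)[\OO_w]$. Restriction to the fixed points embeds this $R(T)$-algebra in the algebra of functions $W\to R(T)$, and $[L^\mu]$ becomes the function $w\mapsto e^{w\mu}$. If a class $\psi$ is extended from $W$ to $\A$ by left $\FF$-linearity, then the coefficient of $[\OO_w]$ in $\psi$ is $\psi(T_w)$.

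The following consequence is \cite[Lemma 2.1]{LS}; we include its proof.

\begin{lem}\label{L:loc}
The coefficient of $[\OO_w]$ in $[L^\mu][\OO_z]$ equals the coefficient of $T_z$ in $T_w\,e^\mu$.
\end{lem}

\begin{proof}
We have $([L^\mu]\psi)(a)=\psi(a\,e^\mu)$ for all $a\in\A$, because both sides are left $\FF$-linear in $a$ and agree on $W$. Take $\psi=[\OO_z]$ and $a=T_w$, and use $[\OO_z](T_v)=\delta_{zv}$.
\end{proof}

\subsection{Demazure operators with a parameter}
From now on, when a node $i$ is under discussion, we abbreviate $s=s_i$ and $\al=\al_i$. For $x\in\Q$ let
\[
T_i(x)=(1-e^{\al})^{-1}(s-e^{x\al})=e^{x\al/2}\,T_i\,e^{x\al/2}.
\]
Thus $T_i(0)=T_i$ and $T_i(1)=D_i$.

\begin{lem}\label{L:rankone}
For $x\in\Q$ and $\mu\in\La_\Q$ we have
\begin{align}
T_i(x+1)&=T_i(x)+e^{x\al},\label{E:R1}\\
T_i(x)\,e^\mu&=e^{s\mu}\,T_i(x+\ip{\al^\vee}{\mu}),\label{E:R2}\\
T_i(x)\,T_i(1-x)&=0.\label{E:R3}
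\end{align}
\end{lem}

\begin{proof}
The first expression for $T_i(x)$ gives \eqref{E:R1} and, since $\mu-s\mu=\ip{\al^\vee}{\mu}\al$, also \eqref{E:R2}. The second gives $T_i(x)T_i(1-x)=e^{x\al/2}\,T_iD_i\,e^{-x\al/2}=0$.
\end{proof}

\section{The Chevalley formulas in terms of LS paths}

\subsection{The main result}\label{S:main}
Fix a dominant weight $\la\in\La$. We identify $W/W_\la$ with the orbit $W\la$, and give it the Bruhat order of the minimal coset representatives, so that $\la$ is the least element. If $\sigma\lessdot\tau$ is a cover in $W\la$, then $\tau=s_\beta\sigma=\sigma-n\beta$ for a unique positive root $\beta$ and positive integer $n$. We call $n$ the \emph{multiplicity} of the cover. For $b\in\Q$, it is a \emph{$b$-cover} if $bn\in\Z$. The \emph{$b$-Bruhat order} $\le_b$ is the partial order generated by the $b$-covers. In particular $\le_0$ is the Bruhat order.

An \emph{LS path} $p$ of shape $\la$ \cite{Li1} consists of rational numbers $0=b_0<b_1<\dots<b_m=1$ and directions
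\[
\sigma_1>_{b_1}\sigma_2>_{b_2}\dots>_{b_{m-1}}\sigma_m\qquad\text{in $W\la$}.
\]
Its initial direction is $\iota(p)=\sigma_1$, its final direction is $\phi(p)=\sigma_m$, and its endpoint is $p(1)=\sum_j(b_j-b_{j-1})\sigma_j$. Let $\Ta^\la$ be the set of these paths. (In \cite{LS} the directions are listed backwards and $b_j$ is replaced by $1-b_j$.) Only finitely many paths have a given initial direction.

The formulas are stated in terms of the following lifts.

\begin{prop}[Deodhar \cite{D}]
Let $z,w\in W$ and $\sigma\in W\la$. If $z\la\le\sigma$, then $\{v\ge z\mid v\la=\sigma\}$ has a least element $\up(z,\sigma)$. If $\sigma\le w\la$, then $\{v\le w\mid v\la=\sigma\}$ has a greatest element $\dn(w,\sigma)$.
\end{prop}

For a path $p$ with $z\la\le\phi(p)$, respectively $\iota(p)\le w\la$, put
\begin{align*}
\up(z,p)&=\up(\cdots\up(\up(z,\sigma_m),\sigma_{m-1})\cdots,\sigma_1),\\
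\dn(w,p)&=\dn(\cdots\dn(\dn(w,\sigma_1),\sigma_2)\cdots,\sigma_m).
\end{align*}
Finally, let
\begin{align*}
\Pu^\la_{w,z}&=\{p\in\Ta^\la\mid z\la\le\phi(p),\ \up(z,p)=w\},\\
\Pd^\la_{w,z}&=\{p\in\Ta^\la\mid \iota(p)\le w\la,\ \dn(w,p)=z\}.
\end{align*}

\begin{thm}[Lenart-Shimozono]\label{T:main}
For every dominant weight $\la$ and every $w\in W$,
\begin{align}
T_w\,e^{\la}&=\sum_{z\le w}\ \sum_{p\in\Pu^\la_{w,z}}e^{p(1)}\,T_z,\label{E:dom}\\
T_w\,e^{-\la}&=\sum_{\substack{p\in\Ta^\la\\ \iota(p)\le w\la}}(-1)^{\ell(w)-\ell(\dn(w,p))}\,e^{-p(1)}\,T_{\dn(w,p)}.\label{E:anti}
\end{align}
\end{thm}

Lemma \ref{L:loc} turns these identities into Chevalley formulas.

\begin{cor}\label{C:main}
In $K^T(X)$ we have
\begin{align*}
[L^\la]\,[\OO_z]&=\sum_{\substack{p\in\Ta^\la\\ z\la\le\phi(p)}}e^{p(1)}\,[\OO_{\up(z,p)}],\\
[L^{-\la}]\,[\OO_z]&=\sum_{w\ge z}\ \sum_{p\in\Pd^\la_{w,z}}(-1)^{\ell(w)-\ell(z)}\,e^{-p(1)}\,[\OO_w].
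\end{align*}
\end{cor}

Both parts of the theorem will follow from one identity, which for finite root systems is the formula of \cite{PR}.

\begin{prop}\label{P:PR}
For every $u\in W$,
\begin{equation}\label{E:PR}
D_u\,e^\la=\sum_{\substack{p\in\Ta^\la\\ \iota(p)\le u\la}}e^{p(1)}\,D_{\dn(u,p)}.
\end{equation}
\end{prop}

\begin{proof}[Proof of Theorem \ref{T:main}]
Applying $\vartheta$ to \eqref{E:PR} gives \eqref{E:anti}.

For \eqref{E:dom}, note that the following conditions on $z,u\in W$ and $p\in\Ta^\la$ are equivalent:
\begin{enumerate}
\item[(a)] $\iota(p)\le u\la$ and $z\le\dn(u,p)$;
\item[(b)] there is a chain $u\ge v_1\ge\dots\ge v_m\ge z$ in $W$ with $v_j\la=\sigma_j$ for all $j$;
\item[(c)] $z\la\le\phi(p)$ and $\up(z,p)\le u$.
\end{enumerate}
Indeed, under (a) or (c) the successive lifts form a chain as in (b). (These are the defining chains of standard monomial theory.) Conversely, given such a chain, the successive downward lifts of $u$ lie above $v_1,\dots,v_m$ by maximality, and the successive upward lifts of $z$ lie below $v_m,\dots,v_1$ by minimality.

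Now expand both sides of \eqref{E:PR} by \eqref{E:Dw}. The right side becomes the sum of $e^{p(1)}T_z$ over all pairs $(p,z)$ satisfying (a), or equivalently (c). Hence
\[
\sum_{w\le u}T_w\,e^\la=\sum_{w\le u}\ \sum_{z\le w}\ \sum_{p\in\Pu^\la_{w,z}}e^{p(1)}\,T_z .
\]
Since this holds for every $u$, induction on length gives \eqref{E:dom}.
\end{proof}

Both deductions are reversible, so \eqref{E:dom}, \eqref{E:anti} and \eqref{E:PR} are equivalent. It remains to prove Proposition \ref{P:PR}.

\subsection{The Bruhat order}\label{S:bruhat}
We use the following standard facts; see \cite[Chapter 2]{BB} and \cite[Section 1.3]{Ku}. The posets $W$ and $W\la$ are graded by length and have finite lower intervals, and the map $w\mapsto w\la$ preserves order. For $w\in W$, we have $w\lessdot sw$ if $w^{-1}\al$ is positive, and $sw\lessdot w$ otherwise. For $\sigma\in W\la$, we have $\sigma\lessdot s\sigma$, $\sigma=s\sigma$ or $s\sigma\lessdot\sigma$ according as $\ip{\al^\vee}{\sigma}$ is positive, zero or negative.

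For $y$ in $W$ or $W\la$, put $y^-=\min(y,sy)$ and $y^+=\max(y,sy)$. Then $w^\pm\la=(w\la)^\pm$. The \emph{lifting property} \cite[Proposition 2.2.7]{BB} says that in $W$
\begin{equation}\label{E:lifting}
y\le y'\quad\Longrightarrow\quad y^-\le (y')^-\ \text{ and }\ y^+\le (y')^+ .
\end{equation}
Applying this to minimal coset representatives gives \eqref{E:lifting} in $W\la$ as well.

\subsection{Deodhar lifts and the $b$-Bruhat order}
We need to know how a single lift, and a lower set for $\le_b$, change under a simple reflection.

\begin{lem}\label{L:lift}
Suppose that $w<sw$, $\sigma\le w\la$ and $\sigma\le s\sigma$, and let $v=\dn(w,\sigma)$. Then $\dn(sw,s\sigma)=v^+$. If $\sigma<s\sigma$, then also $\dn(sw,\sigma)=v$.
\end{lem}

\begin{proof}
We have $v\le v^+\le sw$ and $v^+\la=s\sigma$. Suppose that $y\le sw$ and $y\la\in\{\sigma,s\sigma\}$. Then $y^-\le w$ and $y^-\la=\sigma$, so $y^-\le v$, and therefore $y\le y^+\le v^+$. If moreover $y\la=\sigma<s\sigma$, then $y=y^-\le v$.
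\end{proof}

If $\sigma\le_b\tau$, then $b(\sigma-\tau)$ lies in the root lattice. Consequently
\begin{equation}\label{E:cong}
\sigma\le_b\tau\quad\Longrightarrow\quad b\ip{\al^\vee}{\sigma}\equiv b\ip{\al^\vee}{\tau}\pmod\Z .
\end{equation}

\begin{lem}\label{L:b}
Let $b\in\Q$ and $\tau\le s\tau$, and put $P=\{\sigma\mid\sigma\le_b\tau,\ \sigma\le s\sigma\}$. Then
\[
\{\sigma\mid\sigma\le_b s\tau\}=
\begin{cases}
sP&\text{if $b\ip{\al^\vee}{\tau}\notin\Z$,}\\
P\cup sP&\text{if $b\ip{\al^\vee}{\tau}\in\Z$.}
\end{cases}
\]
\end{lem}

\begin{proof}
We first observe the following about a $b$-cover $\xi\lessdot\eta$ with $\eta\ne s\xi$.
\begin{itemize}
\item[$(*)$] If $s\xi>\xi$ then $s\eta>\eta$, and if $s\eta<\eta$ then $s\xi<\xi$. In both cases $s\xi\lessdot s\eta$ is a $b$-cover.
\end{itemize}
In the first case \eqref{E:lifting} gives $\xi<s\xi\le\eta^+$, which rules out $\eta^+=\eta$. In the second it gives $\xi^-\le s\eta<\eta$, which rules out $\xi^-=\xi$. So in both cases $s\xi\le s\eta$, and the lengths differ by one. The multiplicity is unchanged, since $s\xi-s\eta=s(\xi-\eta)$.

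For the rest of the proof we consider only elements that are $\le_b\tau$ or $\le_b s\tau$.

Suppose that $b\ip{\al^\vee}{\tau}\notin\Z$. By \eqref{E:cong}, none of these elements is fixed by $s$, and no $b$-cover among them has the form $\xi\lessdot s\xi$. If $\sigma\in P$, apply $(*)$ repeatedly, going up a chain of $b$-covers from $\sigma$ to $\tau$; this gives $s\sigma\le_b s\tau$. If $\sigma\le_b s\tau$, apply $(*)$ going down a chain from $s\tau$ to $\sigma$; this gives $s\sigma<\sigma$ and $s\sigma\le_b\tau$, so $\sigma\in sP$.

Suppose that $b\ip{\al^\vee}{\tau}\in\Z$. By \eqref{E:cong}, each of our elements satisfies $\xi^-\le_b\xi\le_b\xi^+$. For a $b$-cover $\xi\lessdot\eta$ we then have $\xi^+\le_b\eta^+$: this is clear if $\xi^+\in\{\xi,\eta\}$, and follows from $(*)$ otherwise. Likewise $\xi^-\le_b\eta^-$: this is clear if $\eta^-\in\{\xi,\eta\}$, and follows from $(*)$ otherwise. Hence $\sigma\in P$ implies $\sigma\le_b s\sigma\le_b s\tau$, while $\sigma\le_b s\tau$ implies $\sigma^-\in P$.
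\end{proof}

\subsection{The proof of Proposition \ref{P:PR}}\label{S:proof}
Fix $u$, and let $d$ be a positive common multiple of the multiplicities of all covers in the interval $[\la,u\la]$. If $\iota(p)\le u\la$, then all the numbers $b_j$ of $p$ lie in $\frac1d\Z$. Listing the directions on the intervals $[\frac{k-1}{d},\frac kd]$ therefore identifies these paths with the sequences
\[
u\la\ \ge_0\ \tau_1\ \ge_{1/d}\ \tau_2\ \ge_{2/d}\ \cdots\ \ge_{(d-1)/d}\ \tau_d ,
\]
and $p(1)=(\tau_1+\dots+\tau_d)/d$. Repeating a direction does not affect $\dn(u,p)$, because $\dn(v,v\la)=v$.

For $w\le u$, set $G_d(w)=D_w$, and for $k=d-1,\dots,0$ define
\[
H_k(w)=e^{w\la/d}\,G_{k+1}(w),\qquad
G_k(w)=\sum_{\sigma\le_{k/d}\,w\la}H_k(\dn(w,\sigma)).
\]
Unwinding the definition shows that $G_0(u)$ is the right side of \eqref{E:PR}, and that $G_0(\id)=e^\la$.

For $a\in\Q$, let $\{a\}_0\in[0,1)$ and $\{a\}_1\in(0,1]$ be the numbers congruent to $a$ modulo $\Z$. They agree unless $a$ is an integer. We claim that, for every node $i$ and all $0\le k\le d$,
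\begin{equation}\label{E:claim}
G_k(sw)=T_i\Bigl(\bigl\{\tfrac kd\ip{\al^\vee}{w\la}\bigr\}_1\Bigr)\,G_k(w)\qquad\text{whenever $w<sw\le u$.}
\end{equation}
For $k=0$ this reads $G_0(sw)=D_iG_0(w)$. It gives $G_0(u)=D_u\,e^\la$, which is the proposition.

For $k=d$ the claim is Lemma \ref{L:D}. Assume that it holds for $k+1$, and write $b=k/d$ and $H=H_k$.

\smallskip
\emph{Step 1: the straight segment.} Let $v<sv\le u$, and put $n=\ip{\al^\vee}{v\la}\ge0$. We show that
\begin{equation}\label{E:H}
H(sv)=
\begin{cases}
T_i(\{bn\}_0)\,H(v)&\text{if $n>0$,}\\
D_i\,H(v)&\text{if $n=0$.}
\end{cases}
\end{equation}
Let $t=\{(k+1)n/d\}_1$. The induction hypothesis and \eqref{E:R2} give
\[
H(sv)=e^{sv\la/d}\,T_i(t)\,G_{k+1}(v)=T_i(t-n/d)\,H(v).
\]
If $n=0$, then $t=1$. If $n>0$, then $n$ is the multiplicity of $v\la\lessdot sv\la$, so $n$ divides $d$. Hence $t$ is a positive multiple of $n/d$, and $t-n/d$ lies in $[0,1)$. As $t-n/d$ is congruent to $bn$, this proves \eqref{E:H}.

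\smallskip
\emph{Step 2: the turn.} Let $w<sw\le u$, and put $a=b\ip{\al^\vee}{w\la}$ and $x=\{a\}_1$. We multiply each term $H(v)$ of $G_k(w)$ by $T_i(x)$. Here $v=\dn(w,\sigma)$ with $\sigma\le_b w\la$. Note that $v^+\le sw\le u$, and that $b\ip{\al^\vee}{\sigma}\equiv a$ by \eqref{E:cong}.
\begin{itemize}
\item If $s\sigma<\sigma$, then $sv<v$. Since $\{-a\}_0=1-x$, equation \eqref{E:H} gives $H(v)=T_i(1-x)H(sv)$. By \eqref{E:R3}, $T_i(x)H(v)=0$.
\item If $s\sigma>\sigma$, then $sv=v^+$, and \eqref{E:H} gives $H(v^+)=T_i(\{a\}_0)H(v)$. So $T_i(x)H(v)$ equals $H(v^+)$ if $a\notin\Z$, and equals $(1+T_i)H(v)=H(v)+H(v^+)$ if $a\in\Z$.
\item If $s\sigma=\sigma$, then $a\in\Z$ and $T_i(x)=D_i$. Equation \eqref{E:H} gives $H(v^+)=D_iH(v^-)$. Since $D_i^2=D_i$, we get $T_i(x)H(v)=H(v^+)$, whether $v$ is $v^-$ or $v^+$.
\end{itemize}
Thus only the $\sigma$ in the set $P$ of Lemma \ref{L:b}, taken for $\tau=w\la$, contribute. By Lemma \ref{L:lift}, $v^+=\dn(sw,s\sigma)$ in the last two cases, and $v=\dn(sw,\sigma)$ in the second. Adding up, we obtain
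\[
T_i(x)\,G_k(w)=\sum_{\sigma'}H(\dn(sw,\sigma')),
\]
where $\sigma'$ runs once over $sP$ if $a\notin\Z$, and once over $P\cup sP$ if $a\in\Z$. By Lemma \ref{L:b}, these are exactly the elements $\sigma'\le_b sw\la$, so the sum is $G_k(sw)$. This proves \eqref{E:claim}, and with it Proposition \ref{P:PR} and Theorem \ref{T:main}. \qed

\section{The Chevalley formulas in terms of the alcove model}\label{S:alcove}

\subsection{$\la$-chains}
A \emph{$\la$-hyperplane} is a pair $h=(\beta,k)$, where $\beta$ is a positive root and $k$ is an integer with $0\le k<\ip{\beta^\vee}{\la}$. Suppose that these pairs are totally ordered. For a positive root $\gamma$, let $N_h(\gamma)$ be the number of $\la$-hyperplanes $(\gamma,j)<h$, and put $N_h(-\gamma)=1-N_h(\gamma)$.

\begin{definition}[{\cite[Definition 4.1]{LP1}}]\label{D:chain}
The order is a \emph{$\la$-chain} if every $h=(\beta,k)$ satisfies $N_h(\beta)=k$ and
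\begin{equation}\label{E:chain}
N_h(\gamma')=N_h(\gamma)+mk
\end{equation}
for all roots $\gamma,\gamma'\ne\pm\beta$ and integers $m$ with $\gamma'^\vee=\gamma^\vee+m\beta^\vee$.
\end{definition}

Order the set $I$, and let $c(\gamma)\in\Z^I$ be the coordinate vector of $\gamma^\vee$ in the simple coroots. The \emph{lex order} on $\la$-hyperplanes compares the vectors $(k,c(\beta))/\ip{\beta^\vee}{\la}$ lexicographically. The next fact is \cite[Proposition 4.2]{LP1}; we include a short proof.

\begin{lem}\label{L:lex}
The lex order is a $\la$-chain.
\end{lem}

\begin{proof}
Distinct positive coroots are not proportional, so the order is total. Fix $h=(\beta,k)$, with vector $y$. Clearly $N_h(\beta)=k$. For a root $\gamma\ne\pm\beta$ and $j\in\Z$, the vector $f(\gamma,j)=(j,c(\gamma))-\ip{\gamma^\vee}{\la}\,y$ is nonzero. If $\gamma$ is positive, then $f(\gamma,j)$ is lexicographically negative for $j<0$, positive for $j\ge\ip{\gamma^\vee}{\la}$, and in between negative exactly when $(\gamma,j)<h$. So $N_h(\gamma)$ is the least $j$ with $f(\gamma,j)>0$. The same holds for negative $\gamma$, because $f(-\gamma,-j)=-f(\gamma,j)$. Now \eqref{E:chain} follows from $f(\gamma',j+mk)=f(\gamma,j)$.
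\end{proof}

\subsection{The Chevalley formulas}
For $h=(\beta,k)$, define the affine maps
\[
\hat s_h(\mu)=s_\beta\mu+k\beta,\qquad \tilde s_h(\mu)=s_\beta\mu+(\ip{\beta^\vee}{\la}-k)\beta .
\]
A sequence of $\la$-hyperplanes $h_j=(\beta_j,k_j)$, $1\le j\le q$, is \emph{$[z,u]$-adapted} if the elements $w_j=zs_{\beta_1}\cdots s_{\beta_j}$ form a saturated chain $z=w_0\lessdot w_1\lessdot\dots\lessdot w_q=u$.

\begin{thm}\label{T:alcove}
Let $\la$ be dominant, and fix any $\la$-chain. Then
\begin{align}
[L^\la]\,[\OO_z]&=\sum_{u\ge z}\ \sum_{h_1<\dots<h_q}e^{z\hat s_{h_1}\cdots\hat s_{h_q}(\la)}\,[\OO_u],\label{E:alcdom}\\
[L^{-\la}]\,[\OO_z]&=\sum_{u\ge z}\ \sum_{h_1>\dots>h_q}(-1)^q\,e^{-z\tilde s_{h_1}\cdots\tilde s_{h_q}(\la)}\,[\OO_u],\label{E:alcanti}
\end{align}
where the inner sums run over $[z,u]$-adapted sequences.
\end{thm}

\begin{rem}
For the lex order this is \cite[Theorem 4.8]{LS}. The general case is \cite[Conjecture 4.10]{LS}, read with the original definition of a $\la$-chain. The restatement of that definition in \cite[Definition 4.3]{LS} mentions only positive coroots. Read literally it is weaker, and Section \ref{S:counter} shows that it does not suffice.
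\end{rem}

\subsection{The proof of Theorem \ref{T:alcove}}
We argue as in Section \ref{S:proof}, with one step for each hyperplane. Fix $u$. Let $g_1<\dots<g_M$ be the finitely many $\la$-hyperplanes $(\beta,k)$ such that $v\lessdot vs_\beta\le u$ for some $v$. For $w\le u$, set $F_M(w)=e^{w\la}D_w\,e^{-\la}$, and for $r=M,\dots,1$ define
\begin{equation}\label{E:F}
F_{r-1}(w)=F_r(w)+\chi(ws_\beta\lessdot w)\,e^{kw\beta}\,F_r(ws_\beta),\qquad\text{where $g_r=(\beta,k)$.}
\end{equation}
Here $\chi$ is $1$ on true statements and $0$ on false ones. Let $n_r(\gamma)$ be the number of hyperplanes with root $\gamma$ among $g_1,\dots,g_r$. We claim that
\begin{equation}\label{E:Fclaim}
F_r(sw)=T_i(1-n_r(\gamma))\,F_r(w)\qquad\text{whenever $w<sw\le u$ and $\gamma=w^{-1}\al$.}
\end{equation}
Since $sw=ws_\gamma$, our list contains every $\la$-hyperplane with such a root $\gamma$. So $n_M(\gamma)=\ip{\al^\vee}{w\la}$, and the case $r=M$ follows from Lemma \ref{L:D} and \eqref{E:R2}. Assume the claim for $r\ge1$, and write $h=g_r=(\beta,k)$ and $v=ws_\beta$.

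Suppose that $\gamma=\beta$. Then $v=sw$, $F_{r-1}(w)=F_r(w)$, $n_{r-1}(\gamma)=k$ and $n_r(\gamma)=k+1$. By \eqref{E:R1},
\[
F_{r-1}(sw)=\bigl(T_i(-k)+e^{-k\al}\bigr)F_r(w)=T_i(1-k)\,F_{r-1}(w).
\]

Suppose that $\gamma\ne\beta$. Then $n_{r-1}(\gamma)=n_r(\gamma)=N_h(\gamma)$. Also $sv\ne w$, so \eqref{E:lifting} shows that $sv\lessdot sw$ if and only if $v\lessdot w$ and $v<sv$. By \eqref{E:F}, it suffices to prove that $v\lessdot w$ implies
\[
T_i(1-N_h(\gamma))\,e^{kw\beta}\,F_r(v)=\chi(v<sv)\,e^{ksw\beta}\,F_r(sv).
\]
Put $\gamma'=s_\beta\gamma=v^{-1}\al$, so that $\gamma'\ne\pm\beta$ and $\gamma'^\vee=\gamma^\vee-\ip{\gamma^\vee}{\beta}\beta^\vee$. By \eqref{E:R2} and \eqref{E:chain}, the left side equals
\[
e^{ksw\beta}\,T_i(1-N_h(\gamma'))\,F_r(v).
\]
If $v<sv$, this is the right side by the induction hypothesis. If $sv<v$, the induction hypothesis gives $F_r(v)=T_i(1-N_h(-\gamma'))F_r(sv)=T_i(N_h(\gamma'))F_r(sv)$, so the expression vanishes by \eqref{E:R3}. This proves \eqref{E:Fclaim}.

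Since $F_0(\id)=1$, the case $r=0$ gives $F_0(w)=D_w$ for all $w\le u$. For an adapted sequence, put $\kappa=\sum_jk_jw_j\beta_j$. Iterating \eqref{E:F} expresses $F_0(u)$ in terms of the $F_M(z)$, with the result
\begin{equation}\label{E:dec}
D_u\,e^\la=\sum_{z\le u}\ \sum_{h_1>\dots>h_q}e^{z\la+\kappa}\,D_z .
\end{equation}
If $ws_\beta\lessdot w$, then $F_{r-1}(ws_\beta)=F_r(ws_\beta)$. So \eqref{E:F} can be rewritten as
\[
F_r(w)=F_{r-1}(w)-\chi(ws_\beta\lessdot w)\,e^{kw\beta}\,F_{r-1}(ws_\beta).
\]
Iterating this expresses $F_M(u)$ in terms of the $F_0(z)$, with the result
\begin{equation}\label{E:inc}
D_u\,e^{-\la}=\sum_{z\le u}\ \sum_{h_1<\dots<h_q}(-1)^q\,e^{\kappa-u\la}\,D_z .
\end{equation}
In both formulas the inner sum runs over $[z,u]$-adapted sequences, so $q=\ell(u)-\ell(z)$.

Finally, $\hat s_h(\mu)=s_\beta(\mu-k\beta)$ and $\tilde s_h(\la+\mu)=\la+s_\beta(\mu+k\beta)$. It follows that
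\[
z\hat s_{h_1}\cdots\hat s_{h_q}(\la)=u\la-\kappa,\qquad z\tilde s_{h_1}\cdots\tilde s_{h_q}(\la)=z\la+\kappa .
\]
Applying $\vartheta$ and Lemma \ref{L:loc} now turns \eqref{E:inc} into \eqref{E:alcdom}, and \eqref{E:dec} into \eqref{E:alcanti}. \qed

\section{Examples}\label{S:ex}

\subsection{A singular weight}
In type $A_1^{(1)}$, take $\la=\La_0$ and $u=s_1s_0s_1$. The interval $[\la,u\la]$ is the chain $\la\lessdot\sigma\lessdot\tau$, where $\sigma=\la-\al_0$ and $\tau=\sigma-2\al_1$. The multiplicities are $1$ and $2$, so we may take $d=2$. The paths are $(\la,\la)$, $(\sigma,\sigma)$, $(\tau,\sigma)$, $(\tau,\tau)$, and their lifts $\dn(u,p)$ are $s_1$, $s_0s_1$, $s_0s_1$, $u$. Proposition \ref{P:PR} gives
\[
D_u\,e^\la=e^\la D_{s_1}+(e^\sigma+e^{\tau+\al_1})D_{s_0s_1}+e^\tau D_u .
\]
The equation $\up(z,p)=u$ holds for $p=(\tau,\sigma)$ with $z\in\{s_1,s_0s_1\}$, and for $p=(\tau,\tau)$ with $z\in\{s_0s_1,u\}$. So \eqref{E:dom} reads
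\begin{equation}\label{E:ex}
T_u\,e^\la=e^{\tau+\al_1}T_{s_1}+(e^{\tau+\al_1}+e^\tau)T_{s_0s_1}+e^\tau T_u .
\end{equation}

\subsection{Negative roots in the definition of a $\la$-chain}\label{S:counter}
Keep the same data, and let $\eta_j=j\al_0+(j+1)\al_1$. The positive roots are the $c_0\al_0+c_1\al_1$ with $c_0,c_1\ge0$ and $|c_0-c_1|=1$, and each coroot has the same coordinates as its root. In the lex order for $0<1$, the hyperplanes with $k=0$ come first, sorted by $c_1/c_0$. The last two of them are $(\eta_2,0)<(\eta_1,0)$. Interchange these two.

The only roots of the form $\eta_1+m\eta_2$ or $\eta_2+m\eta_1$ with $m\ne0$ are $-\eta_3$ and $-\eta_0$. Hence the new order still satisfies \eqref{E:chain} for all positive $\gamma$ and $\gamma'$. However, both $(\eta_1,0),(\eta_2,0)$ and $(\eta_1,0),(\eta_2,1)$ are now increasing $[s_1,u]$-adapted sequences, whereas the coefficient of $T_{s_1}$ in \eqref{E:ex} is a single monomial. So \eqref{E:alcdom} fails for this order.

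\end{document}
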